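\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sig}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Minimum action methods with degenerate noise]{Convergence analysis for finite difference minimum action methods with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known error estimates for minimum action methods (MAMs) require an invertible diffusion matrix. We analyze the finite difference MAM under H\"ormander's condition, with brackets of length at most $r$ and no hypothesis on the minimizers. In this setting the discrete minimum can stay away from the exact one as the step-size tends to zero. We prove that, for every time horizon, it nevertheless converges at a polynomial rate at almost every end point and, after truncation, in $\mathbf L^1$. For almost every horizon the $\mathbf L^1$-order is $1/r$, which is optimal up to an absolute constant factor. If the drift is a combination of the noise fields, the order $1/r$ holds uniformly and is optimal for every $r\ge3$. These results cannot be derived from a Sard theorem for the end-point map: we construct a smooth bracket-generating system on $\R^4$ whose end-point map has no regular value.
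\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}
In many stochastic models the noise drives only a few variables and reaches the others through the dynamics. A Langevin system is forced in its momenta, a chain of oscillators at its two ends, and a turbulence model on its largest scales. Rare transitions of such systems are described by the stochastic differential equation (SDE)
\begin{align}\label{SDE}
\mathrm dX^\epsilon(t)=b(X^\epsilon(t))\ud t+\sqrt\epsilon\,\sigma(X^\epsilon(t))\ud W(t),\qquad X^\epsilon(0)=x_0\in\R^d,
\end{align}
where $\epsilon>0$ is small, $W$ is an $m$-dimensional Brownian motion, and the rank of $\sigma:\R^d\to\R^{d\times m}$ may be smaller than $d$.

In the Freidlin--Wentzell (F-W) theory \cite{FW}, the noise is replaced by a control $u\in\mathbf L^2(0,T;\R^m)$ with action $J(u)=\frac12\|u\|_{\mathbf L^2}^2$. Let $\varphi^u$ solve
\begin{align}\label{skeleton}
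\varphi'=b(\varphi)+\sigma(\varphi)u,\qquad\varphi(0)=x_0,
\end{align}
and let $E_T(u)=\varphi^u(T)$ be the end-point map. The probability of finding $X^\epsilon(T)$ near $x$ behaves like $\exp(-I_T(x)/\epsilon)$, where
\[
\text{Problem I}:\qquad I_T(x)=\inf\{J(u):E_T(u)=x\},\qquad\inf\emptyset=+\infty .
\]
The minimizers give the most probable transition paths. The minimum action method (MAM) of \cite{ERV} and its variants \cite{HV,ZRE} compute them by discretizing the action; see \cite{GV} for algorithms that allow degenerate noise.

To our knowledge, all error estimates for MAMs assume that $\sigma$ is invertible. Wan, Yu and Zhai \cite{WYZ} treated finite elements with additive noise. Hong, Jin and Sheng \cite{HJS} proved that the finite difference minimum converges with order $1/2$ for multiplicative noise and order $1$ for additive noise. Jin \cite{Jin} recently obtained the sharp order $1$ in both cases. The optimal control literature does allow degenerate $\sigma$. There one obtains rates for reachable sets in the Hausdorff distance \cite{DF}, convergence after relaxing the end-point constraint \cite{Mor}, or error estimates under regularity and coercivity hypotheses on the minimizer \cite{DH}.

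In this paper we study the method of \cite{HJS} when invertibility is replaced by H\"ormander's condition (Assumption \ref{A2}). For $\theta\in[0,1]$, $h=T/N$ and $t_n=nh$, let
\begin{align}\label{scheme}
\psi_{n+1}=\psi_n+hb\big((1-\theta)\psi_n+\theta\psi_{n+1}\big)+\sigma(\psi_n)\int_{t_n}^{t_{n+1}}u\ud t,\qquad\psi_0=x_0,
\end{align}
and put $E_{T,h}(u)=\psi_N$. The discrete problem is
\[
\text{Problem I}_h:\qquad I_{T,h}(x)=\inf\{J(u):E_{T,h}(u)=x\}.
\]
Averaging $u$ over each cell preserves $E_{T,h}(u)$ and does not increase $J(u)$, so this problem is finite-dimensional. For invertible $\sigma$, eliminating $u$ gives exactly the discrete action of \cite{HJS,Jin}.

The difficulty is that the scheme misses the end point by $O(h)$, and a small miss may be expensive to repair. The differential of $E_T$ need not be onto at a minimizer, and $I_T$ can be discontinuous even under H\"ormander's condition \cite{AL}. It is known that $I_T$ is smooth on an open dense subset of the interior of $\{I_T<\infty\}$ \cite{BB}, but this gives no bound on the measure of the remaining set. One might hope to discard the bad end points by a Sard theorem. Proposition \ref{sard} shows that no such theorem holds for $E_T$: every point can be a critical value.

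Our main result is Theorem \ref{main}. Let $r$ be the bracket length in H\"ormander's condition. Then
\begin{align}\label{intro}
\int_{\R^d}\big|I_{T,h}(x)\wedge M-I_T(x)\wedge M\big|\ud x\le Ch^{\alpha}\qquad\text{for every }M>0,
\end{align}
with an exponent $\alpha>0$ depending only on $m$ and $r$ for \emph{every} $T$, and with $\alpha=1/r$ for almost every $T$. Every order below $\alpha$ holds at almost every reachable end point, and the set where convergence fails has Hausdorff dimension at most $d-\alpha$. This set can be nonempty (Proposition \ref{diverge}). The loss of order is also real: in general \eqref{intro} is false for $\alpha>10/(r-5)$ when $r\ge8$ is even (Theorem \ref{lower}).

The proof rests on two estimates. The first (Lemma \ref{sandwich}) traps the discrete minimum between exact minima at the horizons $T\pm\rho$, where $\rho\approx h^{1/r}$. The end point is moved by a single diffeomorphism that almost preserves volume, so the integrated error is controlled by the growth in $T$ of the volume of the sublevel sets of $I_T$. The second (Proposition \ref{holder}) is a H\"older bound for this growth. We borrow three ideas: controls that are nonsingular for all starting points \cite{Son}, lifting to a free nilpotent group \cite{RS}, and transference from a group to its orbits \cite{Cal}.

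Section \ref{Sec2} collects the properties of the end-point maps. Section \ref{Sec3} contains the convergence analysis and Section \ref{Sec4} the lower bounds. Section \ref{Sec5} applies the results to the stochastic $\theta$-method, and Section \ref{Sec6} lists the questions that remain.

\section{Minimizers and end-point maps}\label{Sec2}
We write $\vol$ for Lebesgue measure, $B(x,\delta)$ for a closed ball, and $f^M=f\wedge M$ for the truncation of a function. Step-sizes are of the form $h=T/N\le\frac1{2L}$, with $L$ as below. We also allow $h=0$, with $E_{T,0}=E_T$ and $I_{T,0}=I_T$. Put $V_0=b$, and let $V_1,\dots,V_m$ be the columns of $\sigma$. The next two conditions are in force throughout.

\begin{assum}\label{A1}
The maps $b$ and $\sigma$ are of class $C^\infty$ and globally Lipschitz with constant $L$.
\end{assum}

\begin{assum}\label{A2}
There is $r\in\mathbb N^+$ such that, at every point, $\R^d$ is spanned by $V_1,\dots,V_m$ and the brackets $[V_{i_1},[V_{i_2},\dots,V_{i_k}]]$ with $2\le k\le r$ and $i_1,\dots,i_k\in\{0,\dots,m\}$.
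\end{assum}

The horizon $T$ varies in a compact subset of $(0,\infty)$. Constants denoted by $K$ or implied by $O(\cdot)$ may depend on this set, on $b,\sigma,x_0$, on the action level $M$, and on the bounded region of $\R^d$ under consideration. They do not depend on $h$, $\theta$, $\rho$ or the control.

\subsection{Consistency and existence of minimizers}
\begin{lem}\label{consist}
If $J(u)\le M$, then $\varphi^u$ and $(\psi_n)$ are bounded by $K$, and
\[
\max_n|\varphi^u(t_n)-\psi_n|\le Kh.
\]
\end{lem}
\begin{proof}
Since $hL\le\frac12$, each step of \eqref{scheme} has a unique solution, which depends continuously on the data. Put $k_n=\int_{t_n}^{t_{n+1}}(1+|u|)\ud t$. The Cauchy--Schwarz inequality gives $\sum k_n\le K$ and $\sum k_n^2\le Kh$. Linear growth and the Gronwall inequality bound $\varphi^u$ and $(\psi_n)$. Hence $\varphi^u$ oscillates by at most $Kk_n$ on $[t_n,t_{n+1}]$, and its nodal values satisfy \eqref{scheme} up to a defect $Kk_n^2$. The errors $\delta_n=|\varphi^u(t_n)-\psi_n|$ therefore obey $\delta_{n+1}\le(1+Kk_n)\delta_n+Kk_n^2$, which gives the claim.
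\end{proof}

\begin{lem}\label{exist}
Let $h\ge0$. If $u_k\to u$ weakly, then $\varphi^{u_k}\to\varphi^u$ uniformly and $E_{T,h}(u_k)\to E_{T,h}(u)$. The function $I_{T,h}$ has compact sublevel sets, and the infimum defining it is attained whenever it is finite.
\end{lem}
\begin{proof}
The paths $\varphi^{u_k}$ are bounded in $\mathbf H^1$, and every uniform limit of a subsequence solves \eqref{skeleton} with control $u$. For $h>0$, $E_{T,h}$ is a continuous function of finitely many integrals of $u$. The remaining assertions follow from the weak compactness of $\{J\le c\}$.
\end{proof}

\subsection{A universal family of controls}
We recall some facts on iterated integrals from \cite[Chapters 7 and 10]{FV}. Consider the noncommutative polynomials $g=\sum_wg_we_w$ in the letters $e_0,\dots,e_m$, modulo words $w$ of length $|w|>4r$. Let $\mathfrak g$ be the Lie algebra generated by the letters. Then $G=\exp\mathfrak g$ is the free nilpotent group of step $4r$; its identity is denoted by $\one$. For $g\in G$ put
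\[
\|g\|=\max_{|w|\ge1}|g_w|^{1/|w|},\qquad
\Psi_g(y)=y+\sum_{k=1}^{4r}\sum_{i_1,\dots,i_k}g_{i_1\dots i_k}(V_{i_1}\cdots V_{i_k}\mathrm{id})(y).
\]
For an absolutely continuous path $z$ in $\R^{m+1}$, the signature $\Sig(z)$ is the polynomial whose coefficients are the iterated integrals of $z$. Let $\Phi_z(y)$ be the final value of the solution of $\mathrm d\varphi=\sum_{i=0}^mV_i(\varphi)\ud z^i$ started at $y$.

\begin{pro}\label{taylor}
The following properties hold, uniformly for $y$, $\|g\|$, $\|g'\|$ and the length of $z$ in bounded sets.
\begin{itemize}
\item[(1)] Signatures lie in $G$, and concatenation of paths corresponds to multiplication. Every $g\in G$ is the signature of a path of length at most $K\|g\|$.
\item[(2)] $|\Phi_z(y)-\Psi_{\Sig(z)}(y)|\le K\,\mathrm{length}(z)^{4r+1}$.
\item[(3)] $|\Psi_{g'}(\Psi_g(y))-\Psi_{gg'}(y)|\le K(\|g\|+\|g'\|)^{4r+1}$.
\end{itemize}
\end{pro}
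\noindent Here (1) consists of the theorems of Chen and Chow, and (2) is Taylor's formula. To obtain (3), apply (2) to paths representing $g$ and $g'$ and to their concatenation.

We identify a control $u$ with the path $\tau\mapsto(\tau,\int_0^\tau u)$, and write $\Sig(u)$ and $\Phi_u$ accordingly. Let $H$ be the normal subgroup of $G$ on which the coefficient of $e_0$ vanishes. Its Lie algebra $\mathfrak h$ is spanned by $e_1,\dots,e_m$ and all brackets. For $t,s>0$, let $D_{t,s}$ be the automorphism with $e_0\mapsto te_0$ and $e_i\mapsto se_i$ for $i\ge1$. A control $w$ on $[0,1]$ is rescaled to $[0,t]$ by $w^{t,s}(\tau)=\frac stw(\tau/t)$, so that
\begin{align}\label{scaling}
\Sig(w^{t,s})=D_{t,s}\Sig(w),\qquad J(w^{t,s})=\frac{s^2}tJ(w).
\end{align}

\begin{lem}\label{family}
There exist $g_*\in G$, a relatively compact neighborhood $\mathcal O$ of $\one$ in $H$, and a continuous map $\mathcal O\ni g\mapsto w_g\in\mathbf L^2(0,1;\R^m)$ such that $|w_g|\le1$ and $\Sig(w_g)=g_*g$. These objects depend only on $m$ and $r$.
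\end{lem}
\begin{proof}
The elements $Y_0=e_0$ and $Y_i=e_0+e_i$, $i\ge1$, generate $\mathfrak g$. Krener's theorem \cite{Kre} states that the set attainable in positive time by a bracket-generating family has nonempty interior. Thus the images of the countably many smooth maps
\[
(0,\infty)^k\ni\tau\mapsto\exp(\tau_1Y_{i_1})\cdots\exp(\tau_kY_{i_k})
\]
cover an open subset of $G$. By the finite-dimensional Sard theorem, one of these maps is a submersion at some $\tau^*$. After a dilation $D_{t,t}$ we may assume $\sum_j\tau^*_j=1$. Let $g_*$ be the image of $\tau^*$, and let $\tau(\cdot)$ be a smooth right inverse near $g_*$.

The coefficient of $e_0$ in the product is $\sum_j\tau_j$. So $\sum_j\tau_j(g_*g)=1$ for $g\in H$ near $\one$. Let $w_g$ be the step function whose $j$th step has duration $\tau_j(g_*g)$ and equals the $i_j$th unit vector, or $0$ if $i_j=0$.
\end{proof}

Let $\Theta_\rho$ be the map $\Phi_w$ for the control $w=w_\one^{\rho,\rho}$. It is a diffeomorphism of $\R^d$, and the differentials of $\Theta_\rho^{\pm1}$ differ from the identity by $O(\rho)$. Put $\mathcal W_\rho=\{w\in\mathbf L^2(0,\rho;\R^m):|w|\le1\}$. The next lemma says that a ball around $\Theta_\rho(y)$ can be reached from $y$, even if the dynamics is slightly perturbed.

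\begin{lem}\label{cover}
For every $R>0$ there exist $\kappa_0,\rho_0>0$ with the following property. Let $|y|\le R$ and $\rho\le\rho_0$. If $f:\mathcal W_\rho\to\R^d$ is continuous and $|f(w)-\Phi_w(y)|\le\kappa_0\rho^r$ for all $w\in\mathcal W_\rho$, then
\[
f(\mathcal W_\rho)\supset B(\Theta_\rho(y),2\kappa_0\rho^r).
\]
\end{lem}
\begin{proof}
Put $y'=\Theta_\rho(y)$. For $\zeta\in\mathfrak h$, let $V_\zeta$ be the vector field obtained by substituting $V_i$ for $e_i$. Since $\Psi_g$ is affine in $g$, for small $\zeta$ we have
\[
\Psi_{\exp\zeta}(y')=y'+V_\zeta(y')+O(|\zeta|^2).
\]
By Assumption \ref{A2} and compactness, there is a linear map $v\mapsto\zeta(v)\in\mathfrak h$, involving only words of length at most $r$, with $V_{\zeta(v)}(y')=v$ and $|\zeta(v)|\le K|v|$.

For $|v|\le4\kappa_0\rho^r$ we have $|D_{\rho,\rho}^{-1}\zeta(v)|\le K\kappa_0$. So $g(v)=D_{\rho,\rho}^{-1}\exp\zeta(v)$ lies in $\mathcal O$ if $\kappa_0$ is small. The control $w(v)=w_{g(v)}^{\rho,\rho}\in\mathcal W_\rho$ has signature $(D_{\rho,\rho}g_*)\exp\zeta(v)$, and both factors have norm $O(\rho)$. Proposition \ref{taylor} gives
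\[
\Phi_{w(v)}(y)=y'+v+O(\rho^{2r}+\rho^{4r+1}).
\]
The remainder is at most $\kappa_0\rho^r$ for small $\rho$. Hence, for $|x-y'|\le2\kappa_0\rho^r$, the continuous map $v\mapsto v+x-f(w(v))$ sends $B(0,4\kappa_0\rho^r)$ into itself. At a Brouwer fixed point, $f(w(v))=x$.
\end{proof}

\section{Convergence analysis}\label{Sec3}
Fix $M>0$. We first compare the discrete problem with two continuous problems at nearby horizons.

\begin{lem}\label{sandwich}
There exists $\kappa>0$ such that, for all small $\rho$, all $0\le h\le\kappa\rho^r$ and all $x,x'\in\R^d$ with $|x'-x|\le\kappa\rho^r$,
\begin{align}\label{eqsandwich}
I^M_{T+\rho}(\Theta_\rho(x))-\frac\rho2\le I^M_{T,h}(x')\le I^M_{T-\rho}(\Theta_\rho^{-1}(x))+\frac\rho2 .
\end{align}
\end{lem}
\begin{proof}
For the upper bound, put $y=\Theta_\rho^{-1}(x)$. We may assume $I_{T-\rho}(y)<M$; let $u$ be a minimizer. For $w\in\mathcal W_\rho$, let $f(w)$ be the value of $E_{T,h}$ at the concatenation of $u$ and $w$. Lemma \ref{consist} gives $|f(w)-\Phi_w(y)|\le Kh$. If $\kappa$ is small, Lemma \ref{cover} provides $w$ with $f(w)=x'$. Since $J(w)\le\rho/2$, the bound follows.

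For the lower bound, we may assume $I_{T,h}(x')<M$. Let $u$ be a minimizer and put $y=E_T(u)$. By Lemma \ref{consist}, $|\Theta_\rho(y)-\Theta_\rho(x)|\le K\kappa\rho^r$. If $\kappa$ is small, Lemma \ref{cover} provides $w\in\mathcal W_\rho$ with $\Phi_w(y)=\Theta_\rho(x)$. It remains to concatenate $u$ and $w$.
\end{proof}

Define
\[
A_T^c=\{I_T\le c\},\qquad\mu(T)=\int_{\R^d}(M-I^M_T)\ud x=\int_0^M\vol(A_T^c)\ud c .
\]
For $x$ outside a fixed ball, the three truncated functions in \eqref{eqsandwich} equal $M$. Let $\Omega_\rho(x)$ be $0$ there, and elsewhere let it be the difference of the two outer members of \eqref{eqsandwich}. Then
\begin{align}\label{osc}
\text{any two values $I^M_{T,h}(x')$ with $h,|x'-x|\in[0,\kappa\rho^r]$ differ by at most $\Omega_\rho(x)$.}
\end{align}
Since the Jacobians of $\Theta_\rho^{\pm1}$ are $1+O(\rho)$, a change of variables gives
\begin{align}\label{intosc}
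\int_{\R^d}\Omega_\rho\ud x\le\mu(T+\rho)-\mu(T-\rho)+K\rho .
\end{align}
Let $\phi_t$ be the flow of $b$. Extending controls by zero shows that $\phi_t(A^c_T)\subset A^c_{T+t}$. Since $|\operatorname{div}b|\le dL$,
\begin{align}\label{monotone}
T\mapsto e^{dLT}\mu(T)\quad\text{is nondecreasing}.
\end{align}
This suffices for almost every horizon. To treat all horizons we need the following estimate.

\begin{pro}\label{holder}
There exists $\gamma\in(0,1]$, depending only on $m$ and $r$, such that $\mu(T)-\mu(T-\rho)\le K\rho^\gamma$ for all small $\rho$.
\end{pro}
\begin{proof}
We choose $\gamma\in(0,1]$ in Step 4. Put $\eta=\rho^\gamma$ and, for $c\in[0,M]$,
\[
Z=A_T^c\setminus\phi_\rho\big(A_{T-\rho}^{c+2\eta}\big).
\]
It suffices to prove $\vol(Z)\le K\rho^\gamma$. Indeed, this gives $\vol(A^c_T)\le\vol(A_{T-\rho}^{c+2\eta})+K\rho^\gamma$, and we integrate over $c$. We shall show that $Z$ has holes near each of its points at many scales. The shape of the holes depends on how much action the minimizer spends near the final time.

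\emph{Step 1: Construction of holes.}
For each $x\in Z$ fix a minimizer $u$ for $I_T(x)$. For $t\in[4\rho,\rho^{1/2}]$, let $j_x(t)$ be the largest integer power of $2$ with
\[
j_x(t)\le\eta+\frac12\int_{T-t}^T|u|^2\ud\tau,
\]
and put $s=\sqrt{tj_x(t)}$. Then $\rho\le s\le K\rho^{1/4}$. We claim that there are a compact set $P\subset H$ and a neighborhood $U_0$ of $\one$ in $H$, depending only on $m$ and $r$, such that for all such $x$ and $t$ some $\pi\in P$ satisfies
\begin{align}\label{hole}
\dist\big(\Psi_{D_{t,s}(\pi g)}(x),Z\big)\ge\tfrac12\kappa_0\rho^r\qquad\text{for all }g\in U_0 .
\end{align}

For $g\in\mathcal O$, replace $u$ on $[T-t,T]$ by three consecutive pieces: $w_g^{t/2,s}$, then $w_\one^{\rho,\rho}$, then the zero control for the remaining time $t/2-\rho\ge\rho$. Let $x_g$ be the new end point. By \eqref{scaling}, the first piece has action at most $j_x(t)$. So the total action is at most $c+\eta+\rho/2\le c+2\eta$. This stays true when the second piece is replaced by any element of $\mathcal W_\rho$. Lemma \ref{cover} and the bound $2$ for the Lipschitz constant of $\phi_{t/2-\rho}^{-1}$ give
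\begin{align}\label{ball}
B(x_g,\kappa_0\rho^r)\subset\phi_\rho\big(A_{T-\rho}^{c+2\eta}\big)\subset\R^d\setminus Z .
\end{align}

Write the signature of $u|_{[T-t,T]}$ as $D_{t,s}g_1$, and that of the second and third pieces together as $D_{t,s}g_2$. By \eqref{scaling}, $g_1$ is the signature of a control on $[0,1]$ with action at most $2$. Since $\rho\le s$, both $g_1$ and $g_2$ are signatures of paths of length at most $3$, so they lie in a fixed compact set. The three new pieces together have signature $D_{t,s}(D_{1/2,1}(g_*g)g_2)$. All the paths on $[T-t,T]$ have length $O(\rho^{1/4})$. Applying Proposition \ref{taylor} at the point $\varphi^u(T-t)$, we find
\begin{align}\label{xg}
x_g=\Psi_{D_{t,s}(\pi\tilde g)}(x)+O(\rho^{r+1/4}),\qquad
\pi=g_1^{-1}(D_{1/2,1}g_*)g_2,\quad\tilde g=g_2^{-1}(D_{1/2,1}g)g_2 .
\end{align}
The coefficient of $e_0$ in $\pi$ is $-1+\frac12+\frac12=0$, so $\pi$ lies in a fixed compact set $P\subset H$. As $g$ ranges over $\mathcal O$, the elements $\tilde g$ cover a fixed neighborhood $U_0$ of $\one$ in $H$, because $H$ is normal and $g_2$ stays in a compact set. Now \eqref{ball} and \eqref{xg} imply \eqref{hole} for small $\rho$.

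\emph{Step 2: Scales and profiles.}
Choose a relatively compact symmetric open neighborhood $U$ of $\one$ in $H$ with $UU\subset U_0$, and put $Q=U\cup PU$. Choose $\ell\ge2$, elements $f_1,\dots,f_\ell\in H$ and $\lambda\in(0,1)$ such that
\begin{align}\label{choice}
Q^{-1}P\subset\bigcup_{i=1}^\ell f_iU,\qquad D_{t,s}Q\subset U\quad\text{whenever }t,s\le\lambda .
\end{align}
These choices depend only on $m$ and $r$. Let $\tau_k=\lambda^{2k}\rho^{1/2}$, and let $n$ be the largest index with $\tau_n\ge4\rho$. We call the nonincreasing sequence $(j_x(\tau_k))_{k=0}^n$ the profile of $x\in Z$.

Fix a profile $(j_k)$, and let $F$ be the closure of the set of points of $Z$ with this profile. Put $D_k=D_{\tau_k,\sqrt{\tau_kj_k}}$. By \eqref{choice}, $D_{k+1}Q\subset D_kU$. Since $P$ is compact, \eqref{hole} passes to the closure: for each $x\in F$ and $k\le n$ there is $\pi\in P$ with
\begin{align}\label{hole2}
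\dist\big(\Psi_{D_k(\pi g)}(x),F\big)\ge\tfrac12\kappa_0\rho^r\qquad\text{for all }g\in U_0 .
\end{align}

\emph{Step 3: The volume of $F$.}
Take $R$ with $A_T^M\subset B(0,R)$. For $y\in B(0,R+1)$ define
\[
\mathcal E_y=\{g\in D_0Q:\Psi_g(y)\in F\},\qquad\mathcal N_k=\mathcal E_y\,D_kQ .
\]
The sets $\mathcal N_k$ are open in $H$, decrease with $k$, and contain $\mathcal E_y$. Let $g\in\mathcal E_y$ and $k<n$. By \eqref{hole2} at $x=\Psi_g(y)$ and Proposition \ref{taylor}(3), there is $\pi\in P$ such that $gD_k(\pi U_0)$ does not meet $\mathcal E_y$. Since $\mathcal N_{k+1}\subset\mathcal E_yD_kU$ and $UU^{-1}\subset U_0$, it follows that
\[
gD_k(\pi U)\subset\mathcal N_k\setminus\mathcal N_{k+1}.
\]
By \eqref{choice}, for every $q\in Q$ there is $i$ with $qf_i\in\pi U$. Hence each point $gD_kq$ of $\mathcal N_k$ is moved into $\mathcal N_k\setminus\mathcal N_{k+1}$ by one of the $\ell$ right translations by $D_kf_i$. A right Haar measure $\nu$ on $H$ therefore satisfies
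\[
\nu(\mathcal N_k)\le\ell\big(\nu(\mathcal N_k)-\nu(\mathcal N_{k+1})\big).
\]
The automorphism $D_0$ multiplies $\nu$ by a constant, so iteration gives
\[
\nu(\mathcal E_y)\le(1-1/\ell)^n\nu(D_0(QQ))\le K(1-1/\ell)^n\nu(D_0Q).
\]
For $g\in D_0Q$ and small $\rho$, the map $\Psi_g$ is $C^1$-close to the identity on $B(0,R+1)$, and the image of this ball contains $F$. Thus
\[
\vol(F)\le2\vol\{y\in B(0,R+1):\Psi_g(y)\in F\}.
\]
Averaging over $g\in D_0Q$ and using Fubini's theorem, we obtain $\vol(F)\le K(1-1/\ell)^n$.

\emph{Step 4: Counting profiles.}
The entries of a profile are powers of $2$ in $(\eta/2,M+1]$. There are $p\le\gamma\log_2(1/\rho)+K$ such powers. Profiles are monotone, so by the binomial theorem their number is at most
\[
\binom{n+1+p}{p}\le(2\ell)^p\Big(1-\frac1{2\ell}\Big)^{-n-1}.
\]
Moreover, $1-\frac1\ell\le(1-\frac1{2\ell})^2$ and $n\ge\frac{\ln(1/\rho)}{4\ln(1/\lambda)}-K$. Summing over the profiles gives
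\[
\vol(Z)\le K(2\ell)^pe^{-n/(2\ell)}\le K\rho^{\gamma_0-\gamma\log_2(2\ell)},\qquad\gamma_0=\frac1{8\ell\ln(1/\lambda)} .
\]
The choice $\gamma=1\wedge\frac{\gamma_0}{1+\log_2(2\ell)}$ yields $\vol(Z)\le K\rho^\gamma$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
There exist $\alpha_0>0$, depending only on $m$ and $r$, and a Lebesgue null set $\mathcal T\subset(0,\infty)$ such that the following statements hold for all $\theta\in[0,1]$, with $\alpha=\alpha_0$ for every $T>0$ and with $\alpha=1/r$ for every $T\notin\mathcal T$.
\begin{itemize}
\item[(1)] For every $M>0$ there is $C>0$ such that
\[
\|I^M_{T,h}-I^M_T\|_{\mathbf L^1(\R^d)}\le Ch^\alpha .
\]
\item[(2)] For almost every $x$ with $I_T(x)<\infty$ and every $\beta\in(0,\alpha)$, there is $C>0$ such that
\[
|I_{T,h}(x')-I_T(x)|\le C(h+|x'-x|)^\beta
\]
whenever $h\ge0$ and $|x'-x|$ are small enough.
\item[(3)] The set of $x$ at which $I_{T,h}(x)$ does not converge to $I_T(x)$ in $[0,\infty]$ has Hausdorff dimension at most $d-\alpha$.
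\end{itemize}
\end{theo}
\begin{proof}
It suffices to consider integers $M$. Put $\alpha_0=\gamma/r$. Let $\mathcal T$ be the set of horizons at which $\mu$ is not differentiable for some integer $M$. It is a null set by \eqref{monotone}. In both cases, \eqref{intosc} and Proposition \ref{holder} give
\begin{align}\label{key}
\int_{\R^d}\Omega_\rho\ud x\le C\rho^{r\alpha}\qquad\text{for small }\rho .
\end{align}

(1) For small $h$, take $\rho=(h/\kappa)^{1/r}$ in \eqref{osc} and \eqref{key}. For the remaining $h$, the left side is bounded by Lemma \ref{consist}.

(2) Let $\rho_k=2^{-k}$ for large $k$. By \eqref{key}, the series $\sum_k\rho_k^{-r\beta}\Omega_{\rho_k}(x)$ is integrable. So for almost every $x$ it is finite for all integers $M$ and all rational $\beta<\alpha$. At such a point, apply \eqref{osc} with $M>I_T(x)+1$ and with the largest $k$ for which $\kappa\rho_k^r\ge h+|x'-x|>0$. The resulting bound is less than $1$ for large $k$, so the truncation can be removed.

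(3) The set in question is the union, over positive integers $M$ and $j$, of the bounded sets
\[
Z_{M,j}=\Big\{x:\limsup_{h\to0}|I^M_{T,h}(x)-I^M_T(x)|>1/j\Big\}.
\]
By \eqref{osc}, $\Omega_\rho\ge1/j$ on the $\kappa\rho^r$-neighborhood of $Z_{M,j}$. By \eqref{key}, the $\delta$-neighborhood of $Z_{M,j}$ has volume at most $Cj\delta^\alpha$ for small $\delta$. Hence $Z_{M,j}$ has upper box dimension at most $d-\alpha$.
\end{proof}

\begin{rem}
The set $\{I_T<c\}$ has nonempty interior for every $c>0$: take $x=\Theta_\rho(\phi_{T-\rho}(x_0))$ in \eqref{eqsandwich}. With $h=0$, Theorem \ref{main}(2) is a regularity statement. For every $T$, the minimum action is pointwise H\"older continuous at almost every point where it is finite.
\end{rem}

In two situations the convergence is uniform in the end point.

\begin{theo}\label{uniform}
Let $T>0$.
\begin{itemize}
\item[(1)] Suppose that $b=\sigma\hat b$ with a continuous map $\hat b:\R^d\to\R^m$. Then, for every $M>0$,
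\[
\sup_{x\in\R^d}|I^M_{T,h}(x)-I^M_T(x)|\le Kh^{1/r}.
\]
\item[(2)] If $I_T$ is finite and of class $C^1$ on an open set $\mathcal U$, then $I_{T,h}-I_T=O(h)$ as $h\to0$, locally uniformly in $\mathcal U$.
\end{itemize}
\end{theo}
\begin{proof}
(1) By \eqref{osc}, it suffices to prove $\Omega_\rho\le K\rho$. We may assume $I_{T+\rho}(\Theta_\rho(x))<M$. Equation \eqref{skeleton} now reads $\varphi'=\sigma(\varphi)(u+\hat b(\varphi))$, so a path with bounded control can be run backwards with a bounded control. Follow a minimizer to $\Theta_\rho(x)$, and then go back through $x$ to $\Theta_\rho^{-1}(x)$. This takes time $T+3\rho$, and the control $u$ satisfies $J(u)\le I_{T+\rho}(\Theta_\rho(x))+K\rho$.

Speed up this path by the factor $\lambda=(T+3\rho)/(T-\rho)$. The new control is $\lambda u(\lambda t)+(\lambda-1)\hat b(\varphi^u(\lambda t))$, and its action is at most $J(u)+K\rho$. Thus $I_{T-\rho}(\Theta_\rho^{-1}(x))\le I_{T+\rho}(\Theta_\rho(x))+K\rho$.

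(2) Let $u$ be a minimizer for $y\in\mathcal U$. The nonnegative functional $J-I_T\circ E_T$ vanishes at $u$, so $u=DE_T(u)^*\nabla I_T(y)$. This means that $u=\sigma(\varphi^u)^\top p$, where $(\varphi^u,p)$ solves Hamilton's equations for $\langle b,p\rangle+\frac12|\sigma^\top p|^2$ with final value $(y,\nabla I_T(y))$. Hence the minimizer $u=u_y$ is unique and continuous in $y$.

Let $x$ lie in a compact subset of $\mathcal U$, and let $h$ be small. By Lemma \ref{consist}, the map $y\mapsto y+x-E_{T,h}(u_y)$ sends $B(x,Kh)$ into itself. At a fixed point $y$ we get $I_{T,h}(x)\le I_T(y)\le I_T(x)+Kh$. Conversely, a discrete minimizer $u_h$ satisfies $|E_T(u_h)-x|\le Kh$. So $I_{T,h}(x)\ge I_T(E_T(u_h))\ge I_T(x)-Kh$.
\end{proof}

Part (1) covers the gradient drifts $b=-\sigma\sigma^\top\nabla V$. For $r=1$ it covers every drift, and it recovers the order $1$ of \cite{Jin} for coefficients satisfying Assumption \ref{A1}. By the theorem of \cite{BB} quoted in Section \ref{Sec1}, part (2) applies on an open dense subset of the interior of $\{I_T<\infty\}$.

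Finally, the minimizers converge wherever the minima do.

\begin{theo}\label{paths}
Let $I_T(x)<\infty$, and let $x$ lie outside the exceptional set of Theorem \ref{main}(3). Then Problem $\mathrm I_h$ has a minimizer $u_h$ for all small $h$. Every sequence of such minimizers with $h\to0$ has a subsequence converging strongly in $\mathbf L^2$ to a minimizer $u$ of Problem $\mathrm I$. Along this subsequence, the piecewise linear interpolants of $(\psi_n)$ converge to $\varphi^u$ in $\mathbf H^1$.
\end{theo}
\begin{proof}
Existence follows from Lemma \ref{exist}, and $J(u_h)\to I_T(x)$. Let $u$ be the weak limit of a subsequence. Lemmas \ref{consist} and \ref{exist} give $E_T(u)=x$, so $I_T(x)\le J(u)\le\lim J(u_h)=I_T(x)$. Thus $u$ is a minimizer and the norms converge, which implies strong convergence. By the same lemmas, the interpolants converge uniformly. Since $u_h$ is constant on each cell, their derivatives are $b((1-\theta)\psi_n+\theta\psi_{n+1})+\sigma(\psi_n)u_h$. These converge in $\mathbf L^2$ to $(\varphi^u)'$.
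\end{proof}

\section{Sharpness of the convergence results}\label{Sec4}
All systems in this section satisfy Assumption \ref{A1}. Superscripts on $\psi_n$ and $\varphi$ denote components.

\subsection{Divergence and the uniform order}
The exceptional set in Theorem \ref{main} cannot be omitted, even for additive noise.

\begin{pro}\label{diverge}
For every $\theta\in[0,1]$ and $T>0$, there are a system with $d=2$, $m=1$, $r=3$ and constant $\sigma$, and a point $x$, such that $I_T(x)=0$ and $I_{T,h}(x)\ge8\pi^2/(9T)$ for all small $h>0$.
\end{pro}
\begin{proof}
Let $V_1=\partial_1$ and $V_0=(f(x_1)-x_2)\partial_2$, where $f(y)=\cos y-\cos2y$. The zeros of $f'(y)=\sin y\,(4\cos y-1)$ are simple, so Assumption \ref{A2} holds with $r=3$. Also, $f\ge0$ on $[-2\pi/3,2\pi/3]$.

Put $R_h=\frac{1-(1-\theta)h}{1+\theta h}$. Let $\varsigma=1$ if $\theta>\frac12$ and $\varsigma=-1$ otherwise. A Taylor expansion shows that $\varsigma(R_h-e^{-h})>0$ for small $h$. Take $x_0=(0,\varsigma)$ and $x=(0,\varsigma e^{-T})$, so that $I_T(x)=0$. The component $\psi^2_N$ equals $\varsigma R_h^N>\varsigma e^{-T}$ plus a combination of values of $f$ with positive weights. Hence $\psi_N=x$ forces $|\psi^1_n|>2\pi/3$ for some $n$. Then $\int_0^T|u|\ud t\ge4\pi/3$, and the Cauchy--Schwarz inequality gives the bound.
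\end{proof}

The exponent in Theorem \ref{uniform}(1) is optimal for $r\ge3$. The example uses the rigid curves of the Martinet distribution; see \cite[Chapter 3]{Mon}.

\begin{pro}\label{supsharp}
For every $r\ge3$ there are a system with $b=0$ satisfying Assumption \ref{A2} and a point $x$ such that $I_1(x)=\frac12$ and $I_{1,h}(x)\ge\frac12+\frac18h^{1/r}$.
\end{pro}
\begin{proof}
Put $\xi=\tanh x_2$, $V_1=\partial_1+(\xi^{r-1}-x_1)\partial_3+\xi^2\partial_4$ and $V_2=\partial_2$. Take $x_0=0$ and $x=(1,0,-\frac12,0)$. If $r=3$, delete the fourth coordinate. The fields $V_1,V_2$ and $(\operatorname{ad}V_2)^kV_1$, $k\le r-1$, span the tangent space. The control $(1,0)$ is optimal, so $I_1(x)=\frac12$.

Let $u$ be a control with cell values $(u_{1,n},u_{2,n})$ and $E_{1,h}(u)=x$. Put
\[
\Delta=J(u)-\frac12=\frac h2\sum_n\big((u_{1,n}-1)^2+u_{2,n}^2\big),\qquad\xi_n=\tanh\psi_n^2,\qquad A=\max_n|\xi_n| .
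\]
Since $h\sum\psi_n^1u_{1,n}=\frac12-\frac{h^2}2\sum u_{1,n}^2$, the end-point conditions imply
\[
h\sum_n\xi_n^{r-1}u_{1,n}\le-\frac h2,\qquad h\sum_n\xi_n^2u_{1,n}\le0 .
\]
In particular $A,\Delta>0$. The second inequality and $v\ge\frac12-\frac12(v-1)^2$ give $h\sum\xi_n^2\le2A^2\Delta$.

On the other hand, $\xi_0=\xi_N=0$ and $|\xi_n-\xi_k|^2\le2\Delta h|n-k|$. So $|\xi_n|\ge A/2$ for at least $A^2/(8\Delta h)$ indices, and $h\sum\xi_n^2\ge A^4/(32\Delta)$. Therefore $A\le8\Delta$. Using $|v|\le\frac32+\frac12(v-1)^2$, we conclude that
\[
\frac h2\le A^{r-3}h\sum_n\xi_n^2|u_{1,n}|\le4A^{r-1}\Delta\le\frac12(8\Delta)^r.\qedhere
\]
\end{proof}

\subsection{The order in $\mathbf L^1$}
A bad point does not affect an integral, so one might still expect order $1$ in Theorem \ref{main}(1). To exclude this, we let the path make infinitely many binary choices. Adding up the effects of such choices is the idea of Kupka's counterexample to Sard's theorem in Hilbert space \cite{Kup}.

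Fix $q\in\mathbb N^+$ and $\lambda\in(0,1)$, and put $c_q=\int_0^1(1-v^2)^q\ud v$. Take a nonzero smooth function $\chi\ge0$ supported in $[0,1]$ which first increases and then decreases. On each interval $\Lambda_k=[\frac1{k+2},\frac1{k+1}]$, $k\ge1$, let $a$ be the multiple of $\chi$, rescaled to $\Lambda_k$, for which
\begin{align}\label{bumps}
c_q\int_{\Lambda_k}a^{2q+1}\ud s=c_0\lambda^k .
\end{align}
Put $a=0$ elsewhere. The heights decay exponentially and the widths polynomially, so $a$ is smooth and supported in $[0,\frac12]$. Choose $c_0>0$ so small that $a\le\frac12$ and $|a'|\le\frac12$. For a sequence of signs $\omega=(\omega_k)$, let $a_\omega$ equal $\omega_ka$ on $\Lambda_k$ and $0$ elsewhere. These functions are smooth, with derivatives bounded uniformly in $\omega$. Define
\begin{align}\label{fF}
f(s,y)=\tanh^2y-a(s)^2,\qquad F(s,y)=\int_0^{\tanh y}\big(a(s)^2-v^2\big)^q\ud v .
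\end{align}
Since $\big||\tanh y|-a\big|\le|f|^{1/2}$, we have, with $\operatorname{sgn}0=1$,
\begin{align}\label{Fest}
\big|F(s,y)-\operatorname{sgn}(y)\,c_qa(s)^{2q+1}\big|\le|f(s,y)|^{q+1/2}.
\end{align}

\begin{theo}\label{lower}
Let $r\ge8$ be even and $\beta>10/(r-5)$. There is a system with $d=4$ and $m=2$, satisfying Assumption \ref{A2} with this $r$, such that for all $T\ge1$ and $\theta\in[0,1]$,
\[
\int_{\R^4}\big|I_{T,h}(x)\wedge1-I_T(x)\wedge1\big|\ud x\ge h^\beta\qquad\text{for all small }h .
\]
\end{theo}
\begin{proof}
Write $r=2q+6$. Choose $p\in(\frac2{2q+1},1)$ and $\lambda<\frac12$ such that $5p+1-d_0<\beta$, where $d_0=\ln2/\ln(1/\lambda)<1$. With $f$ and $F$ evaluated at $(x_3,x_1)$, take $x_0=0$ and
\[
V_1=\partial_1,\qquad V_2=\partial_2+x_2\partial_4,\qquad V_0=(1+f^2)(\partial_3+F\partial_4).
\]
A nontrivial linear combination of $1+f^2$ and $(1+f^2)F$ is a nonconstant polynomial in $\tanh x_1$ of degree at most $2q+5$. So the brackets $(\operatorname{ad}V_1)^kV_0$, $1\le k\le2q+5$, span $\partial_3$ and $\partial_4$, and Assumption \ref{A2} holds. Put
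\[
\eta=h^p,\qquad\zeta(x)=x_4-\tfrac12x_2^2,\qquad z_\omega=c_0\sum_k\omega_k\lambda^k,
\]
and let $\mathcal K$ be the Cantor set of all $z_\omega$. Note that $\eta^{q+1/2}=o(h)$ and $h=o(\eta)$. We consider end points with
\begin{align}\label{box}
|x_1|\le\frac\eta{2T},\qquad|x_2|\le\frac12,\qquad\eta^4\le x_3-T\le2\eta^4 .
\end{align}

\emph{Step 1: If \eqref{box} holds and $I_T(x)\le1$, then $\dist(\zeta(x),\mathcal K)\le K\eta^{q+1/2}$.}
Along a minimizing path $\varphi$, the function $f$ starts at $0$, its time derivative is bounded in $\mathbf L^2$, and $\int_0^Tf^2\ud t=x_3-T\le2\eta^4$. Integrating $(f^2)'=2ff'$ gives $|f|\le K_1\eta$ for some constant $K_1$.

The component $\varphi^3$ increases strictly from $0$ to $x_3\ge1$, and $\zeta(x)=\int F\ud\varphi^3$. While $\varphi^3$ lies in the interval $\Lambda_k\cap\{a^2>K_1\eta\}$, the component $\varphi^1$ cannot vanish. Let $\omega_k$ be its sign, chosen arbitrarily if the interval is empty. Outside these intervals $a^{2q+1}\le K\eta^{q+1/2}$. By \eqref{Fest},
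\[
F=c_qa_\omega(\varphi^3)^{2q+1}+O(\eta^{q+1/2})
\]
along the whole path. Now \eqref{bumps} gives $\zeta(x)=z_\omega+O(\eta^{q+1/2})$.

\emph{Step 2: If \eqref{box} holds and $z_\omega-\zeta(x)\in[\frac h4,\frac h3]$ for some $\omega$, then $I_{T,h}(x)\le\frac12$ for small $h$.}
We use controls that are constant on cells. For a parameter $\tau\ge0$, choose $u_1$ so that
\[
\psi^1_n=\operatorname{artanh}a_\omega(t_n)+\eta g_\tau(t_n),\qquad
g_\tau(t)=\big(t-\tfrac34\big)^+\Big(\frac{x_1}{\eta(T-\frac34)}+\tau(T-t)\Big).
\]
Then $\psi^1_N=x_1$. The estimates below are uniform in $\omega$, $x$ and bounded $\tau$. We have $\frac12\|u_1\|_{\mathbf L^2}^2\le\frac19+O(\eta^2)$. Let $f_n$ and $F_n$ be the values of $f$ and $F$ at $(1-\theta)\psi_n+\theta\psi_{n+1}$. Put $\delta_n=\psi^3_n-t_n$, so that $\delta_{n+1}-\delta_n=hf_n^2$.

For $t_n<\frac12$ we have $|f_n|\le1\wedge K(h^2+\delta_{n+1})$. The Gronwall inequality gives $\delta_{n+1}=O(h^2)$. Consequently,
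\[
f_n=O(h^2),\qquad\delta_{n+1}=O(h^4),\qquad F_n=c_qa_\omega(t_n+\theta h)^{2q+1}+O(h^2).
\]
For $t_n\ge\frac12$ we have $\psi_n^3\ge\frac12$, where $a$ vanishes. There $F_n=O(\eta^{2q+1})$, and summing over all steps gives
\[
\psi^3_N-T=\eta^4\Big(\int_0^Tg_\tau^4\ud t+o(1)\Big).
\]
The integral is at most $\frac1{16}$ for $\tau=0$ and exceeds $3$ for a fixed large $\tau$. By continuity, some intermediate $\tau$ gives $\psi_N^3=x_3$.

Equidistant Riemann sums of a smooth compactly supported function have error $O(h^2)$. Hence $h\sum_n(1+f_n^2)F_n=z_\omega+o(h)$. If $\int_0^Tu_2\ud t=x_2$, then $\sum_n\psi^2_n(\psi^2_{n+1}-\psi^2_n)=\frac12x_2^2-\frac h2\|u_2\|_{\mathbf L^2}^2$. Therefore
\[
\zeta(\psi_N)=z_\omega+o(h)-\tfrac h2\|u_2\|_{\mathbf L^2}^2,
\]
where the term $o(h)$ does not depend on $u_2$. The action of $u_2$ can take any value not less than $x_2^2/(2T)\le\frac18$. So we can achieve $\psi_N=x$ with total action at most $\frac19+\frac13+o(1)<\frac12$.

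\emph{Step 3: Volume.}
The $\delta$-neighborhood of the self-similar set $\mathcal K$ has length comparable to $\delta^{1-d_0}$. Thus $\mathcal K-[\frac h4,\frac h3]$ has length at least $h^{1-d_0}/K$, while the neighborhood in Step 1 has length $o(h^{1-d_0})$. The change of variables from $x_4$ to $\zeta$ preserves volume. We have therefore found a set of volume at least $\eta^5h^{1-d_0}/K=h^{5p+1-d_0}/K$ on which $I_T>1$ and $I_{T,h}\le\frac12$. Since $5p+1-d_0<\beta$, the theorem follows.
\end{proof}

\subsection{Critical values of the end-point map}
A point $x$ is a critical value of $E_T$ if $x=E_T(u)$ for some $u$ at which $DE_T(u)$ is not onto. The same binary choices show that the critical values need not be negligible.

\begin{pro}\label{sard}
There are smooth, pointwise independent vector fields $V_1,V_2$ on $\R^4$ which, with $b=0$, satisfy Assumption \ref{A2} for $r=5$, and for which every point of $\R^4$ is a critical value of the end-point map from $x_0=0$.
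\end{pro}
\begin{proof}
Take $q=1$ and $\lambda=\frac34$ in \eqref{bumps}. Define $F$ by \eqref{fF}, with $a$ replaced by $\tilde a(s)=a(s)+a(s-\frac\pi2)$. Put
\[
V_1=\partial_1+F(x_1,x_2)(\cos x_1\,\partial_3+\sin x_1\,\partial_4),\qquad V_2=\partial_2 .
\]
As $F$ is a cubic polynomial in $\tanh x_2$, at each point $\partial_2^kF\ne0$ for some $k\in\{1,2,3\}$. At that point $(\operatorname{ad}V_2)^kV_1$ and its bracket with $V_1$ span $\partial_3$ and $\partial_4$.

The first two components of a controlled path can follow any piecewise smooth plane curve. Consider a graph $\tanh x_2=\pm\tilde a(x_1)$, $0\le x_1\le3$, with an independent sign on each bump. Along it, $(x_3,x_4)$ changes by $\sum_k(\pm v_k\pm v_k^\perp)$, where
\[
v_k=c_1\int_{\Lambda_k}a(s)^3(\cos s,\sin s)\ud s
\]
and $v_k^\perp$ is the rotation of $v_k$ by $\pi/2$. Put $\varkappa_k=c_0\lambda^k$. For $k\ge3$ we have $|v_k-(\varkappa_k,0)|\le\varkappa_k/4$. So if $|v|_\infty\le2\varkappa_k$, suitable signs give
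\[
|v\pm v_k\pm v_k^\perp|_\infty\le\tfrac32\varkappa_k=2\varkappa_{k+1}.
\]
Choosing the signs successively, we see that the possible increments fill a square. Going out along one graph and back along another then produces all increments near $0$. Finitely many such loops produce any increment.

Fix $x\in\R^4$. After these loops, follow the curve $\tanh\varphi^2=\tilde a(\varphi^1)$ until $\varphi^1=x_1$, and then the line $\varphi^1=x_1$ until $\varphi^2=x_2$. Choose the loops so that the path ends at $x$, and parametrize it by $[0,T]$ with a bounded control $u$. The function $\Gamma(s,y)=F(s,y)\sin(s-x_1)$ satisfies $\partial_y\Gamma=0$ along the whole path. For every controlled path,
\[
-\varphi^3(T)\sin x_1+\varphi^4(T)\cos x_1=\int_0^T\Gamma(\varphi^1,\varphi^2)\ud\varphi^1 .
\]
After an integration by parts, the first variation of the right side at $u$ is
\[
\Gamma(x_1,x_2)\,\delta\varphi^1(T)+\int_0^T\partial_y\Gamma\,\big(\delta\varphi^2\ud\varphi^1-\delta\varphi^1\ud\varphi^2\big)=0 .
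\]
Hence the range of $DE_T(u)$ is orthogonal to $(0,0,-\sin x_1,\cos x_1)$.
\end{proof}

\begin{rem}
The Sard conjecture of sub-Riemannian geometry asserts that the critical values form a null set \cite[Section 10.2]{Mon}, and Agrachev \cite{Agr} asked whether they can fill the whole manifold. Proposition \ref{sard} shows that they can in the $C^\infty$ category. It says nothing about analytic vector fields or about minimizing controls.
\end{rem}

\section{Rate functions of the stochastic $\theta$-method}\label{Sec5}
As in \cite{HJS}, the error of the MAM is also an error between large deviation rate functions. Under Assumption \ref{A1}, $X^\epsilon(T)$ satisfies a large deviation principle with good rate function $I_T$, by the F-W theorem for Lipschitz coefficients \cite{CF} and the contraction principle. Consider the approximation
\[
X^\epsilon_{n+1}=X^\epsilon_n+hb\big((1-\theta)X^\epsilon_n+\theta X^\epsilon_{n+1}\big)+\sqrt\epsilon\,\sigma(X^\epsilon_n)\big(W(t_{n+1})-W(t_n)\big),\qquad X_0^\epsilon=x_0 .
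\]

\begin{cor}
The family $\{X^\epsilon_N\}_{\epsilon>0}$ satisfies a large deviation principle with good rate function $I_{T,h}$. Under Assumptions \ref{A1} and \ref{A2}, this rate function converges almost everywhere to that of $X^\epsilon(T)$ for every $T>0$, with the orders given in Theorems \ref{main} and \ref{uniform}.
\end{cor}
\begin{proof}
The Gaussian vector of scaled increments has good rate function $\frac1{2h}\sum_n|v_n|^2$. This is the least action of a control with cell integrals $v_n$. Since $X_N^\epsilon$ is the continuous function of this vector defined by \eqref{scheme}, the contraction principle gives the rate function $I_{T,h}$.
\end{proof}

\section{Conclusions and future work}\label{Sec6}
We have analyzed the finite difference MAM for degenerate noise, without assumptions on the minimizers. There are two main conclusions.
\begin{itemize}
\item[(1)] H\"ormander's condition gives a polynomial rate for every horizon and almost every reachable end point. This holds although the method can diverge at individual points, and although the end-point map may have no regular value.
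\item[(2)] The order is governed by the bracket length. For even $r\ge8$, the best $\mathbf L^1$-order valid for all systems and almost all horizons lies between $1/r$ and $10/(r-5)$. For $b=\sigma\hat b$ and $r\ge3$, the best uniform order is exactly $1/r$.
\end{itemize}
Three questions remain. The first is the exact $\mathbf L^1$-order. The second is whether the exponent $1/r$ holds for every horizon, since our $\alpha_0$ is small; by \eqref{intosc}, local Lipschitz continuity of $\mu$ would suffice. The third is whether the order is $1$ at almost every fixed end point. Theorem \ref{lower} does not exclude this, because the set of bad end points constructed there depends on $h$.

\end{document}
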